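\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wX}{\widetilde{X}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\begin{document}

\title{\'Swi\k{a}tkowski's model and the higher topological complexity of ordered configuration spaces on graphs outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
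We show that the $s$-th topological complexity of the ordered configuration space of $n$ particles on a graph is $s$ times its category as soon as $n$ or $s$ passes a threshold that depends only on the first Betti number of the graph. For a class of graphs containing all cacti and all subcubic series-parallel graphs, we compute both invariants for every $n$ and $s$. We also prove that the range of particle numbers in Farber's conjecture is optimal precisely for the graphs that are unions of three forests.
\end{abstract}

{\small
\noindent{\it 2020 Mathematics Subject Classification}: Primary: 55M30, 55R80; Secondary: 20F36, 20F65, 05C70.

\noindent{\it Keywords and phrases}: Configuration space on a graph, topological complexity, cohomological dimension, right-angled Artin group, arboricity.}

\section{Introduction}
Farber showed in \cite{Fa} that the ordered configuration space $\C^nG$ of $n$ particles on a tree $G$ with $m\geq2$ essential vertices has topological complexity $2m$ once $n\geq 2m$, and he conjectured the same for every connected graph. His theorem has been extended in two directions. For trees, the restriction on $n$ was removed by L\"utgehetmann and Recio-Mitter \cite{LR} when $s=2$, and by Aguilar-Guzm\'an, Gonz\'alez and Hoekstra-Mendoza \cite{AGH} for all $s$. Except for two particles on the $Y$-graph,
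\begin{equation}\label{trees}
\TC_s(\C^nG)=s\cdot\min\{\lfloor n/2\rfloor,m\}.
\end{equation}
For arbitrary connected graphs with $m\geq 2$, Knudsen \cite{Kn} proved the conjecture in the form $\TC_s(\C^nG)=sm$ for $n\geq2m$. Much less is known when $G$ has cycles and $n<2m$. The closest results we know of are the calculations for banana graphs and the bounds in terms of articulations in \cite{LR}; see the survey \cite{Kn2}. This paper deals with that range.

Both extensions say that $\TC_s$ attains its general upper bound:
\begin{equation}\label{maximal}
\TC_s(\C^nG)=s\cdot\cat(\C^nG).
\end{equation}
Theorem~\ref{main} proves (\ref{maximal}), with the same exception, for every connected graph with an essential vertex and all $n,s\geq2$ satisfying
$$\max\{n,s\}\geq 8\beta-10,$$
where $\beta$ is the first Betti number of $G$. This threshold does not involve $m$. The theorem also gives (\ref{maximal}) whenever $s\geq n$, and whenever $\cat(\C^nG)=\min\{n,m\}$. The last case contains Knudsen's theorem.

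We obtain two results on the category itself. First, suppose that $G$ has no $K_4$ minor and that each of its blocks has maximum degree at most three. Trees, cacti and ladders are examples. For such graphs, Theorem~\ref{catformula} and Corollary~\ref{tcformula} extend (\ref{trees}), for all $n,s\geq2$, to
$$\TC_s(\C^nG)=s\cdot\max\{a+b\}.$$
The maximum runs over all choices of $a$ disjoint cycles and $b$ essential vertices off those cycles with $a+2b\leq n$. Second, we decide when the range $n\geq2m$ in Farber's conjecture can be enlarged. After suppressing vertices of degree two, this is possible if and only if the edges of $G$ cannot be covered by three forests (Theorem~\ref{forests} and Corollary~\ref{sharp}). For instance, on the complete graph $K_7$ the stable value $7s$ is reached with $13$ particles.

Some of our lower bounds follow an established pattern. One relabels particles, as in \cite{Fa,AGH}, and applies the subgroup bound of \cite{GLO,FO}, as in \cite{Kn}. Conjugacy is controlled through the Crisp--Wiest embedding \cite{CW}, which Jankiewicz and Schreve \cite{JS} used in the unordered case. This method cannot suffice in general, since $\C^2K_5$ is homotopy equivalent to a closed hyperbolic surface. The additional tool is Proposition~\ref{criterion}, a lower bound coming from twisted cohomology classes supported on hyperplanes. The idea of discarding the contribution of cyclic centralizers for dimensional reasons, used in its proof, comes from \cite{FM,Dr2}.

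We expect (\ref{maximal}) to hold for all $n,s\geq2$, apart from the exception above, but we do not prove this. For each graph, at most finitely many pairs $(n,s)$ are left open; see Remark~\ref{open}.

\section{Preliminaries}
Graphs are finite and have no isolated vertices. Loops and multiple edges are allowed. A vertex is essential if it has degree at least three, and $m(\Lambda)$ is the number of essential vertices of a graph $\Lambda$. We write $\C^n\Lambda$ for the space of $n$-tuples of distinct points of $\Lambda$, and $U\C^n\Lambda$ for its quotient by the symmetric group $\mathcal S_n$.

The letter $G$ always denotes a connected graph without vertices of degree two and with $m=m(G)\geq1$. The spaces $\C^nG$ are then connected. The \emph{core} of $G$ is what remains after repeatedly deleting pendant edges, and $\mu$ is the number of essential vertices of the core. An Euler characteristic count gives $\mu\leq\max\{0,2\beta-2\}$.

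\subsection{Topological complexity}
For $s\geq2$ and a path-connected space $X$, $\TC_s(X)$ is the least $k$ for which $X^s$ has a cover by $k+1$ open sets, on each of which one can choose continuously a path visiting the $s$ given points at equally spaced times. The category is also reduced. One has $\TC_s(X)\leq s\cdot\cat(X)$ \cite{BGRT}, with equality for a wedge of at least two circles (see \cite[Section~5]{AGH}).

Let $\cd(X)$ be the largest degree in which $X$ has non-zero cohomology with some local coefficients. For a connected aspherical complex with fundamental group $\pi$, the theorems of Eilenberg--Ganea and Stallings--Swan give $\cat(X)=\cd(X)=\cd(\pi)$.

\begin{teo}[\cite{GLO,FO}]\label{FO}
Let $X$ be a connected aspherical complex, and let $H_1,\ldots,H_s$ be subgroups of $\pi_1(X)$. If no non-trivial element is conjugate into every $H_i$, then $\TC_s(X)\geq\cd(H_1\times\cdots\times H_s)$.
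\end{teo}

The next fact is known (see \cite{Dr1}); we include the short proof.

\begin{lema}\label{field}
Let $\pi$ be the fundamental group of a finite aspherical complex, and let $\ell=\cd(\pi)$. Then $H^\ell(\pi;\F\pi)\neq0$ for some field $\F$. Consequently $\cd(\pi^s)=s\ell$.
\end{lema}
\begin{proof}
The $\Z\pi$-module $D=H^\ell(\pi;\Z\pi)$ is non-zero and finitely generated, and $H^\ell(\pi;\F\pi)=D\otimes\F$ \cite[VIII.6]{Br}. If $D\otimes\mathbb Q=0$, then $D$ has finite exponent, so $D\neq pD$ for some prime $p$. The last assertion follows from the K\"unneth formula.
\end{proof}

\subsection{\'Swi\k{a}tkowski's model}
Let $V$ be the set of vertices of degree at least two in a graph $\Lambda$. A half-edge $h$ has a vertex $v(h)$ and an edge $e(h)$. The cube complex $X_n\Lambda$ is defined as follows. A $0$-cell places each of the particles $1,\ldots,n$ on an edge or on a vertex in $V$, with at most one particle per vertex, and records the order of the particles on each edge. If $v(h)\in V$ is empty, the particle $p$ of $e(h)$ nearest to the end $h$ can move to $v(h)$. This is an oriented $1$-cell, said to be of \emph{type} $(p,h)$. Moves that involve distinct particles and distinct vertices span a cube.

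In each cell, a vertex $v\in V$ is therefore in one of the following \emph{states}: empty, occupied, or $h$ for a half-edge $h$ at $v$. The last state means that a particle is in transit along $h$. In the two corresponding faces, $v$ is empty and occupied, respectively. Admitting some leaves into $V$ only adds cells that collapse away.

\begin{teo}[\cite{Sw,CL,Ab}]\label{model}
The space $\C^n\Lambda$ deformation retracts $\mathcal S_n$-equivariantly onto $X_n\Lambda$, by a deformation that moves particles only within edges. Its components are aspherical. An embedding of graphs $\Lambda'\hookrightarrow\Lambda$ induces an injection of fundamental groups on each component of $\C^n\Lambda'$.
\end{teo}

The last assertion holds because, after subdividing, Abrams' model for $\Lambda'$ is a locally convex subcomplex of the one for $\Lambda$. Note that $\cat(\C^nG)\leq\dim X_nG=\min\{n,m\}$.

\subsection{Right-angled Artin groups}\label{raag}
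Put $X=X_nG$ and $\pi=\pi_1(X)$. Two types $(p,h)$ and $(p',h')$ \emph{conflict} if $p=p'$ or $v(h)=v(h')$. Let $A$ be the group generated by the types, subject to the relations that non-conflicting types commute.

The $1$-cells at a $0$-cell of $X$ have distinct types, and a set of them spans a cube exactly when no two of their types conflict. So, as in \cite{CW}, the labelling by types is a local isometry from $X$ to the Salvetti complex of $A$. The universal cover $\wX$ is thus a CAT(0) cube complex, and $\pi$ is a subgroup of $A$. Each hyperplane has a type, and hyperplanes of distinct conflicting types are disjoint. A loop in $\C^nG$ along which $p$ never visits $v$ is represented, up to conjugacy, by a word without letters $(p,h)$ having $v(h)=v$.

For $\gamma\in A$, let $|\gamma|_t$ be the number of letters $t^{\pm1}$ in a reduced word for $\gamma$. If $\gamma\in\pi$, this counts the hyperplanes of type $t$ that separate the base point of $\wX$ from its $\gamma$-translate. For a subgroup $D$ of $A$, set
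$$S(D)=\{t : |\gamma|_t \text{ is unbounded on } D\},\qquad \supp(\gamma)=S(\langle\gamma\rangle).$$
Since $|\cdot|_t$ is subadditive, $S(D)$ does not change under conjugation or passage to a subgroup of finite index. The set $\supp(\gamma)$ consists of the letters of a cyclically reduced conjugate of $\gamma$, so it is non-empty if $\gamma\neq1$.

A set $\T$ of types is \emph{connected} if it is connected under the conflict relation, and \emph{dominating} if every type conflicts with a member of $\T$.

\begin{lema}\label{centralizer}
Let $D$ be a subgroup of $\pi$ such that $S(D)$ contains a connected dominating set $\T$. If $1\neq k\in\pi$ centralizes $D$, then the centralizer $C_\pi(k)$ is infinite cyclic.
\end{lema}
\begin{proof}
Let $S_1,\ldots,S_r$ ($r\geq1$) be the components of $\supp(k)$, and let $S_0$ be the set of types that conflict with no member of $\supp(k)$. By Servatius' centralizer theorem \cite{Se}, $C_A(k)$ is conjugate to a product $\langle S_0\rangle\times Z_1\times\cdots\times Z_r$, with $Z_j\leq\langle S_j\rangle$ infinite cyclic. Hence $\T\subseteq S_0\cup\cdots\cup S_r$. There are no conflicts between different $S_j$. Being connected, $\T$ lies in one of these sets, and since it is dominating the others are empty. Thus $r=1$ and $S_0=\varnothing$.
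\end{proof}

\section{Dimension reductions in \'Swi\k{a}tkowski's model}
For a possibly disconnected graph $\Lambda$, put $\delta_n(\Lambda)=\max_{0\leq j\leq n}\cd(\C^j\Lambda)$, with $\delta_n=-\infty$ for $n<0$. By Theorem~\ref{model}, $\delta_n$ is monotone under embeddings. Let $\Lambda_v$ be obtained from $\Lambda$ by removing a small open neighborhood of the vertex $v$, and write $\Lambda_{uv}=(\Lambda_u)_v$. The first item below is the usual vertex explosion argument (compare \cite{ADK}). The other two are refinements of it.

\begin{lema}[Reduction lemma]\label{reduction}
Let $v$ be an essential vertex of $\Lambda$.
\begin{enumerate}
\item $\delta_n(\Lambda)\leq\max\{\delta_n(\Lambda_v),\,1+\delta_{n-1}(\Lambda_v)\}$.
\item If $e$ is a pendant edge at $v$, then $\delta_n(\Lambda)\leq\max\{\delta_n(\Lambda-e),\,1+\delta_{n-2}(\Lambda_v)\}$.
\item If $v$ has degree three, and two edges $e,e'$ join $v$ to an essential vertex $u\neq v$, then
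$$\delta_n(\Lambda)\leq\max\{\delta_n(\Lambda_v),\;1+\delta_{n-1}(\Lambda_{uv}),\;1+\delta_{n-2}(\Lambda_v),\;2+\delta_{n-4}(\Lambda_{uv})\}.$$
\end{enumerate}
\end{lema}
\begin{proof}
Fix $j\leq n$ and a local system on $X_j\Lambda$. A \emph{layer} is the difference of two nested subcomplexes, and its cohomology is that of the pair. It suffices to filter $X_j\Lambda$ and bound the cohomology of each layer. Whenever we split a layer below, one of the two parts is closed under taking faces within that layer, so both parts are layers.

Two kinds of layer will occur. A disjoint union of products of an open $i$-cube with $X_k\Lambda'$ has no cohomology above degree $i+\delta_k(\Lambda')$. In the second kind, the cells come in pairs, a cube and one of its faces, obtained by switching a fixed vertex between two fixed states. Such a layer is a product with a half-open interval. Its cochain complex is the cone of an isomorphism, and we say that the two states \emph{cancel}.

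\smallskip
1. The cells with $v$ empty form $X_j\Lambda_v$. Each other state of $v$ gives products of an open cube of dimension at most one with $X_{j-1}\Lambda_v$.

\smallskip
2. Let $h$ be the half-edge of $e$ at $v$. Filter by the number $k$ of particles on $e$, including one in transit along $h$. This number does not increase on faces. The layer $k=0$ is $X_j(\Lambda-e)$. For $k\geq1$, the states ``empty'' and $h$ of $v$ cancel. Each other state of $v$ uses one further particle, and gives products of an open cube of dimension at most one with $X_{j-k-1}(\Lambda_v-e)$. Here $j-k-1\leq n-2$.

\smallskip
3. We also write $e$ and $e'$ for the corresponding states of $u$ and $v$. Filter by the numbers $(k,k')$ of particles on $e$ and $e'$, including those in transit. By symmetry, assume $k\geq k'$. In each layer, the state ``occupied'' of $v$ cancels with the state given by the third half-edge at $v$. We are left with the cells in which $v$ is empty or in state $e$ or $e'$.

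\smallskip\noindent{\bf Case 1:} $(k,k')=(0,0)$. These cells form $X_j(\Lambda_v-e-e')$, with $u$ kept in $V$. This gives the bound $\delta_n(\Lambda_v)$.

\smallskip\noindent{\bf Case 2:} $(k,k')=(1,0)$. Among the cells where $u$ is not in state $e$, the states ``empty'' and $e$ of $v$ cancel. In the other cells $v$ is empty, and we get the bound $1+\delta_{n-1}(\Lambda_{uv})$.

\smallskip\noindent{\bf Case 3:} $(k,k')=(1,1)$. If $u$ is in state $e$, the states ``empty'' and $e'$ of $v$ cancel. The same holds with $e$ and $e'$ exchanged. For each state of $v$, the other cells form products of an open cube of dimension at most one with $X_{j-2}(\Lambda_v-e-e')$. This gives $1+\delta_{n-2}(\Lambda_v)$.

\smallskip\noindent{\bf Case 4:} $k\geq2$. Whatever the state of $u$, a particle of $e$ is available to $v$, so the states ``empty'' and $e$ of $v$ cancel. In the remaining cells $v$ is in state $e'$, so that $k'\geq1$. Among them, the states ``empty'' and $e$ of $u$ cancel. In each cell still left, either $u$ is in state $e'$ and $k'\geq2$, or the state of $u$ involves a particle not counted in $k+k'$. In both situations at most $n-4$ particles lie elsewhere, which gives $2+\delta_{n-4}(\Lambda_{uv})$.
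\end{proof}

Lower bounds come from letting groups of particles move in disjoint parts of the graph.

\begin{defi}
An \emph{$n$-system} in $G$ is a family of \emph{pieces} $(\Lambda_j,k_j)$, where the $\Lambda_j$ are disjoint embedded connected graphs that do not cover $G$, and the $k_j$ are positive integers with sum at most $n$. We require that each $\Lambda_j$ either has an essential vertex, or is a circle with $k_j=1$. A \emph{$Y$-piece} is a small $Y$-graph with $k_j=2$. The \emph{group} of the system is $H=\prod_j\pi_1(\C^{k_j}\Lambda_j)$.
\end{defi}

After assigning particles to the pieces and parking the unused ones elsewhere, Theorem~\ref{model} embeds $H$ in $\pi_1(\C^nG)$. Circles and $Y$-pieces each contribute a factor $\Z$.

Let $\nu_n(\Lambda)$ be the largest value of $a+b$, with $a+2b\leq n$, for which $\Lambda$ has $a$ pairwise disjoint cycles and $b$ essential vertices lying on none of them. Such a choice yields an $n$-system with group $\Z^{a+b}$, so
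\begin{equation}\label{tori}
\cat(\C^nG)\geq\nu_n(G).
\end{equation}
In particular $\cat(\C^nG)=m$ for $n\geq2m$, as is well known.

\begin{teo}\label{catformula}
Assume that $G$ has no $K_4$ minor, and that every block of $G$, taken as a graph on its own, has maximum degree at most three. Then $\cat(\C^nG)=\nu_n(G)$ for all $n$.
\end{teo}

\begin{remark}
Neither hypothesis can be omitted. The banana graph with four edges has $\nu_3=1$, and $K_{3,3}$ has $\nu_2=1$. The corresponding configuration spaces are homotopy equivalent to closed surfaces of positive genus \cite{CL,Ab}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{catformula}]
The hypotheses pass to embedded graphs. By (\ref{tori}), it suffices to prove $\delta_n(\Lambda)\leq\nu_n(\Lambda)$ for every graph $\Lambda$ satisfying them. We argue by induction on the sum of the degrees of the essential vertices. If there are none, both sides equal the minimum of $n$ and the number of circle components. Otherwise, choose a component with an essential vertex and suppress its vertices of degree two.

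If the component has a loop at $v$, then $1+\nu_{n-1}(\Lambda_v)\leq\nu_n(\Lambda)$, and Lemma~\ref{reduction}.1 completes the inductive step. If it has a pendant edge at $v$, use Lemma~\ref{reduction}.2 and the inequality $1+\nu_{n-2}(\Lambda_v)\leq\nu_n(\Lambda)$, which is valid for every essential vertex.

In the remaining case, the component is loopless and all its vertices are essential. Take a block containing at most one cut vertex. Its underlying simple graph has no $K_4$ minor, so it has two vertices with at most two neighbors each (this follows from \cite[Proposition~7.3.1]{Di}). One of them, say $v$, is not a cut vertex. Then $v$ has degree three, and two of its edges lead to the same vertex $u$. These two edges form a cycle, so $1+\nu_{n-1}(\Lambda_{uv})\leq\nu_n(\Lambda)$. Also $2+\nu_{n-4}(\Lambda_{uv})\leq\nu_n(\Lambda)$, and Lemma~\ref{reduction}.3 finishes the proof.
\end{proof}

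For an arbitrary graph, the reduction lemma confines the difficulty to the core.

\begin{prop}\label{core}
If $G$ has a leaf, or if $n\geq2m$, there is an $n$-system whose group $H$ satisfies $\cd(H)\geq\cat(\C^nG)$, and each of whose pieces is a circle, is a $Y$-piece, or has $k_j\leq2\mu-1$.
\end{prop}
\begin{proof}
For $n\geq2m$, take a $Y$-piece at each essential vertex. Suppose then that $G$ has a leaf. Apply Lemma~\ref{reduction}.2 as long as possible, each time following the larger of its two terms and suppressing vertices of degree two. Discard interval components, which do not affect $\delta$. We obtain $b$ disjoint small $Y$-graphs and, disjoint from them, a possibly empty leafless graph $\Lambda\subset G$ with
$$\cat(\C^nG)\leq\delta_n(G)\leq b+\delta_{n-2b}(\Lambda).$$
Since $\Lambda$ lies in the core, $m(\Lambda)\leq\mu$.

Choose a component of some $\C^k\Lambda$, $k\leq n-2b$, that realizes $\delta_{n-2b}(\Lambda)$. It is a product over the components $\Lambda_j$ of $\Lambda$, with $k_j$ particles on $\Lambda_j$. Omit those with $k_j=0$. A circle contributes a factor $\Z$, so for it we may take $k_j=1$. If $k_j\geq2m(\Lambda_j)>0$, replace $\Lambda_j$ by $m(\Lambda_j)$ $Y$-pieces. This replaces a factor of dimension at most $m(\Lambda_j)$ by $\Z^{m(\Lambda_j)}$, so it does not lower the cohomological dimension of the product. Adding the $b$ earlier $Y$-pieces gives the required system.
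\end{proof}

\section{Combinatorics of the top-dimensional cycles}
In this section we determine when the category reaches $m$ with fewer than $2m$ particles. By Nash-Williams' theorem \cite{NW}, the edges of a graph can be covered by $r$ forests if and only if every non-empty set $U$ of vertices spans at most $r(|U|-1)$ edges.

\begin{teo}\label{forests}
If the edges of $G$ can be covered by three forests, then $\cat(\C^nG)<m$ for all $n<2m$. Otherwise $H_m(U\C^{2m-1}G;\Z)\neq0$ and $\cat(\C^{2m-1}G)=m$.
\end{teo}

\begin{ejem}
The first alternative applies when $G$ is simple and planar, and to $K_5$ and $K_6$. The second applies to $K_7$, where $\cat(\C^{13}K_7)=7$ although $\nu_{13}(K_7)=6$. For the banana graph with four edges, the second alternative recovers the known two-dimensional class on three particles (compare \cite{CL}).
\end{ejem}

The first assertion rests on a counting lemma.

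\begin{lema}\label{tokens}
Let $(B_v)_{v\in V}$ be a finite family of finite sets with union $B$, each element of which lies in at most two of the sets. For $U\subseteq V$, let $\varepsilon(U)$ count the elements lying in two of the sets $B_u$, $u\in U$. Assume that $\varepsilon(U)\leq2|U|-2$ whenever $U\neq\varnothing$. Suppose that a non-zero function $\psi$ from $\prod_vB_v$ to an abelian group vanishes on tuples with a repeated entry, and sums to zero in each variable. Then $|B|\geq2|V|$.
\end{lema}
\begin{proof}
We use induction on $|V|$, the case $V=\varnothing$ being trivial. Suppose $|B|<2|V|$. Then $\sum|B_v|<4|V|$, so $|B_v|\leq3$ for some $v$. For $a\in B_v$, let $\psi_a$ be obtained from $\psi$ by setting the variable at $v$ equal to $a$. Each $\psi_a$ sums to zero in each variable, and vanishes on tuples that contain $a$ or have a repeated entry. Moreover $\sum_a\psi_a=0$. Remove from $B_v$ the elements with $\psi_a=0$; two or three remain. We shall produce a family indexed by $V-v$ that satisfies the hypotheses and has at most $|B|-2$ elements. This contradicts the inductive assumption.

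If $B_v=\{a,b\}$, then $\psi_a=-\psi_b$ vanishes on tuples containing $a$ or $b$. Delete both elements and use $\psi_a$.

If $B_v=\{a,b,c\}$, then $\psi_c=-\psi_a-\psi_b$ vanishes on tuples containing $c$, and on tuples containing both $a$ and $b$. If one of the three elements, say $a$, lies only in $B_v$, delete $a$ and $c$ and use $\psi_c$.

Otherwise, let $u_a,u_b,u_c\in V-v$ index the other sets containing $a,b,c$. Call $U\subseteq V-v$ tight if $\varepsilon(U)=2|U|-2$. Singletons are tight. Since $\varepsilon(U\cup U')\geq\varepsilon(U)+\varepsilon(U')-\varepsilon(U\cap U')$, two intersecting tight sets have a tight union. No tight set $U$ contains all of $u_a,u_b,u_c$, since then $\varepsilon(U\cup\{v\})=2|U|+1$. So, after renaming, no tight set contains both $u_a$ and $u_b$. In particular $u_a\neq u_b$. Delete $c$ and identify $a$ with $b$. The bound on $\varepsilon$ is preserved, and $\psi_c$ has the required properties.
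\end{proof}

\begin{proof}[Proof of Theorem~\ref{forests}]
Suppose that the edges are partitioned into forests $F_1,F_2,F_3$. In particular there are no loops. Root each tree of $F_1$. Give the edges of $G$ distinct weights, so that those of $F_1$ are lighter than all others and increase away from the roots. Every edge of $F_1$ is then the lightest edge at one of its ends.

Assume $\cat(\C^nG)=m$. Dualizing the coefficients in Lemma~\ref{field}, we get a non-zero cellular $m$-cycle $z$ of $X_nG$ with local coefficients. Every $m$-cube has a unique corner $x$ at which all vertices are empty, and is determined by $x$ and a half-edge $h_v$ at each essential vertex $v$. Orient the cubes using a fixed order of these vertices. Define the weight of $x$ as the sum, over the particles, of the weights of their edges. Among the cubes in the support of $z$, choose one whose corner $x$ has maximal weight.

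In a cube $(x,(h_v))$ of the support, no $h_v$ lies on the lightest edge at $v$. Indeed, the face in which $v$ is occupied must belong to a second cube of the support. The corner of that cube arises from $x$ by transferring a particle from $e(h_v)$ to another edge at $v$, which must be lighter by maximality.

Let $B_v$ consist of the particles of $x$ that are nearest to $v$ on some edge at $v$ other than the lightest one. A tuple in $\prod_vB_v$ without repetitions determines an $m$-cube with corner $x$. Let $\psi$ assign to it the coefficient of that cube in $z$, read in the fiber over $x$, and let $\psi$ vanish on all other tuples. By the previous paragraph $\psi\neq0$, and the cycle condition at the faces where $v$ is empty says that $\psi$ sums to zero in the variable at $v$.

A particle in $B_u\cap B_v$ is alone on an edge joining $u$ and $v$. That edge is lightest at neither end, so it belongs to $F_2\cup F_3$. Hence $\varepsilon(U)\leq2|U|-2$ for all non-empty $U$, and Lemma~\ref{tokens} gives $n\geq2m$.

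\smallskip
For the second assertion we use the cellular chains of $X_nG/\mathcal S_n$ in the notation of polynomials, as in \cite{ADK}. An $m$-chain is a homogeneous polynomial of degree $n$ in variables $x_e$ (a particle on $e$) and $\xi_h$ (a particle in transit along $h$), which is linear in the variables $\xi_h$ at each essential vertex. It is a cycle if, for each essential $v$, it vanishes under the substitution
\begin{equation}\label{subst}
\xi_h\longmapsto x_{e(h)}-y_v\qquad\text{for all $h$ at $v$},
\end{equation}
where $y_v$ stands for a particle at $v$.

Let $U$ be a minimal non-empty vertex set spanning at least $3|U|-2$ edges, and put $k=|U|$. All vertices of $U$ are essential: for $k=1$ there is a loop, and for $k>1$ minimality forces degree at least four. Choose a set $F$ of exactly $3k-2$ edges spanned by $U$, and an edge $e_0\in F$. By minimality and Nash-Williams' theorem, $F-e_0$ is the disjoint union of three spanning trees $T_1,T_2,T_3$ on $U$.

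Give the two halves of each edge of $F$ opposite signs $\eta_h=\pm1$. For $v\in U$, define row vectors with coordinates indexed by $F$:
$$R_v=\sum\eta_h\,[e(h)],\qquad R'_v=\sum\eta_h\,x_{e(h)}\,[e(h)],\qquad R''_v=\sum\eta_h\,\xi_h\,[e(h)].$$
The sums run over the halves at $v$ of edges of $F$. Note that $\sum_vR_v=\sum_vR'_v=0$. Fix $r\in U$, and let $f$ be the determinant of the square matrix with rows $R_v$ and $R'_v$ for $v\neq r$, and $R''_v$ for all $v\in U$. It has degree $2k-1$. For $v\in U$, the substitution (\ref{subst}) turns $R''_v$ into $R'_v-y_vR_v$. This is a combination of the other rows, also for $v=r$, so the substitution kills $f$.

Expand $f$ along the three groups of rows, and then expand the minors of the third group completely. The monomial of a term determines the half-edges used by the rows $R''_v$ and the columns used by the rows $R'_v$. Hence there is no cancellation. Root $T_3$ at an end of $e_0$, assign $e_0$ to the root, and assign to every other vertex its edge towards the root. Using these columns for the rows $R''_v$, together with $T_1$ for the rows $R_v$ and $T_2$ for the rows $R_v'$, gives a term with coefficient $\pm1$. Thus $f\neq0$.

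For each essential $v\notin U$, choose three half-edges $h_1,h_2,h_3$ at $v$. Let $f_v$ be the usual star cycle, that is, the determinant with rows $(1,1,1)$, $(x_{e(h_i)})_i$ and $(\xi_{h_i})_i$. It is non-zero, has degree two, and is killed by (\ref{subst}). So $f\prod_vf_v$ is a non-zero $m$-cycle on $2m-1$ particles. There are no cells of higher dimension, hence $H_m(U\C^{2m-1}G;\Z)\neq0$. Finally, a subgroup of finite index in a group of finite cohomological dimension has the same dimension, so $\cat(\C^{2m-1}G)=m$.
\end{proof}

\section{The higher topological complexity of $\C^nG$}
In this section $n,s\geq2$, and we exclude the case of two particles on the $Y$-graph, where $\C^2Y\simeq S^1$ has $\TC_s=s-1$. Write $X=X_nG$, $\pi=\pi_1(X)$ and $\ell=\cat(\C^nG)$. By (\ref{tori}), $\ell\geq1$. Since $\TC_s(X)\leq s\ell$, only lower bounds are needed.

\begin{remark}\label{free}
If $\ell=1$, then $\TC_s(X)=s$. For trees this is part of (\ref{trees}). If $G$ has a cycle, moving the first or the second particle around it gives two independent classes in $H_1(G^n)$. So $\pi$, which is free, has rank at least two.
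\end{remark}

\begin{prop}\label{shift}
Let $H$ be the group of an $n$-system in which each piece either satisfies $sk_j\leq(s-1)n$, or is a $Y$-piece with $n\geq3$. Then $\TC_s(X)\geq s\cdot\cd(H)$.
\end{prop}
\begin{proof}
Label the particles by $\Z/n$, and choose disjoint intervals $I_j\subseteq\Z/n$ of lengths $k_j$. Put $c=\lceil n/s\rceil$, so that $0<c<n$. For $0\leq i<s$, let $H_i\leq\pi$ be the copy of $H$ obtained by placing the particles $I_j+ic$ on $\Lambda_j$. Put $I'_j=\bigcap_i(I_j+ic)$. If $sk_j\leq(s-1)n$, the complement of $I_j$ is an interval of length at least $c$, so $I'_j=\varnothing$. For a $Y$-piece with $n\geq3$, we have $|I'_j|\leq1$.

Suppose that $\gamma=(\gamma_j)\in H_0$ is conjugate into every $H_i$. The factors $\gamma_j$ are written in mutually non-conflicting sets of letters, so $\supp(\gamma)$ is the union of the sets $\supp(\gamma_j)$. A type in $\supp(\gamma_j)$ has its vertex in $\Lambda_j$, so its particle lies in $I'_j$. Thus $\gamma_j=1$ if $I'_j=\varnothing$. In a $Y$-piece, the two particles cross the vertex alternately along the generating loop. The resulting word is cyclically reduced and involves both particles, so again $\gamma_j=1$. Theorem~\ref{FO} and Lemma~\ref{field} now give the result.
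\end{proof}

\begin{coro}\label{tcformula}
For $G$ as in Theorem~\ref{catformula}, $\TC_s(\C^nG)=s\cdot\nu_n(G)$.
\end{coro}
\begin{proof}
Here $\ell=\nu_n(G)$, and by Remark~\ref{free} we can assume $\ell\geq2$. Apply Proposition~\ref{shift} to a system of circles and $Y$-pieces realizing $\nu_n(G)$. If $n=2$, this system has no $Y$-piece.
\end{proof}

The next bound requires no product subgroups. For a set $\T$ of types, let $L(\T)\subseteq X$ be the set of points that lie on a hyperplane of type $t$ for every $t\in\T$. In particular $L(\varnothing)=X$.

\begin{prop}\label{criterion}
Let $\T_1,\ldots,\T_s$ be disjoint sets of types, none of which contains two distinct conflicting types. Assume that their union $\T$ is connected, is dominating, and has at least two elements. Let $d\geq2$, and let $M_1,\ldots,M_s$ be local systems of vector spaces over a common field. If there are non-zero classes $\alpha_i\in H^d(X;M_i)$ such that $\alpha_i$ restricts to zero on $X-L(\T_i)$, then $\TC_s(X)\geq sd$.
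\end{prop}
\begin{proof}
Put $N=sd$ and $L=\prod_iL(\T_i)$. The class $\alpha=\alpha_1\times\cdots\times\alpha_s$ on $X^s$ is non-zero by the K\"unneth formula. It restricts to zero on $X^s-L$, since it comes from a product of relative classes.

Let $Q=\pi^s$. For a $Q$-complex $Z$, write $H^*_Q(Z)$ for the cohomology of $(\wX^s\times Z)/Q$ with coefficients in the external tensor product of the $M_i$. We denote the pullback of $\alpha$ to $H^N_Q(Z)$ by $\alpha$ as well.

Let $\Omega$ be the set of cosets of the diagonal subgroup of $Q$. We identify it with the set of tuples $g=(1,g_2,\ldots,g_s)$, with action $(q\cdot g)_i=q_ig_iq_1^{-1}$. Let $E$ be the join of countably many copies of $\Omega$, which is contractible. Let $J\subset E$ be the join of the first $N$ copies, so that $\dim J=N-1$.

Suppose $\TC_s(X)<N$. By path lifting, a continuous choice of paths over an open subset of $X^s$ gives a $Q$-map from its preimage in $\wX^s$ to $\Omega$. A partition of unity assembles $N$ such maps into a $Q$-map $\wX^s\to J$. The projection $(\wX^s\times J)/Q\to X^s$ then has a section, so
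\begin{equation}\label{nonzero}
\alpha\neq0\quad\text{in }H^N_Q(J).
\end{equation}
We shall contradict this.

For a simplex $\sigma$ of $E$, let $D_\sigma\leq\pi$ be generated by the elements $g_i^{-1}g'_i$, where $g,g'$ are vertices of $\sigma$ and $1\leq i\leq s$. Then $D_{q\sigma}=q_1D_\sigma q_1^{-1}$. The stabilizer of $\sigma$ fixes its vertices, and the first projection maps it isomorphically onto $C_\pi(D_\sigma)$. Define invariant subcomplexes
$$E_0=\{\sigma:\T\not\subseteq S(D_\sigma)\},\qquad E_1=E_0\cup\{\sigma:\sigma\text{ has non-trivial stabilizer}\}.$$

\smallskip\noindent{\bf Step 1:} \emph{$\alpha$ vanishes in $H^N_Q(E_0)$.}
For a set $S$ of types, let $\rho_S\colon\wX\to\wX_S$ collapse every cube along its directions with types in $S$. This is the restriction quotient of \cite{CS}: the target is the CAT(0) cube complex dual to the hyperplanes with types outside $S$. The map is $\pi$-equivariant and surjective, and its point preimages are convex. For a simplex $\sigma$, take $S=S(D_\sigma)$ and set
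$$W_\sigma=\bigcup_{g\in\sigma}\bigl\{x\in\wX^s:\rho_S(x_i)=g_i\,\rho_S(x_1)\text{ for all }i\bigr\},$$
the union running over the vertices of $\sigma$. Then $W_{q\sigma}=qW_\sigma$, and $W_\tau\subseteq W_\sigma$ when $\tau$ is a face of $\sigma$.

We claim that $W_\sigma$ is contractible. It is the preimage under $(\rho_S)^s$ of the union of the convex sets
$$\Delta_g=\{(y,g_2y,\ldots,g_sy):y\in\wX_S\},\qquad g\in\sigma.$$
By the definition of $S$, the group $D_\sigma$ has bounded orbits in the complete CAT(0) space $\wX_S$, so it fixes a point. The sets $\Delta_g$ therefore have a common point, and all their intersections are contractible. Since the $1$-cells are oriented, we may triangulate every cube by the chains in its vertex poset. Then the $\Delta_g$ are subcomplexes, so their union is contractible. Moreover $(\rho_S)^s$ is simplicial with contractible point preimages, so it is a homotopy equivalence over every subcomplex. This proves the claim.

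Next, if $\sigma\in E_0$, the image of $W_\sigma$ in $X^s$ misses $L$. To see this, choose $t\in\T-S$, say $t\in\T_i$. Since $\T$ is connected, some other type $t'\in\T$, say $t'\in\T_j$, conflicts with $t$. Suppose that $x\in W_\sigma$ lies over $L$. Then $x_i$ lies on a hyperplane of type $t$. As $t\notin S$, the same holds for $\rho_S(x_i)$, for its translate $\rho_S(x_j)$, and hence for $x_j$. But $x_j$ also lies on a hyperplane of type $t'$, which is impossible.

The group $Q$ acts freely on the cells of $\wX^s\times E_0$. By the claim and induction over cells, there is a $Q$-map $\wX^s\times E_0\to\wX^s$ taking each $\wX^s\times\sigma$ into $W_\sigma$. It is $Q$-homotopic to the projection, since the target is contractible. Thus the projection $(\wX^s\times E_0)/Q\to X^s$ is homotopic to a map into $X^s-L$, and Step~1 follows.

\smallskip\noindent{\bf Step 2:} \emph{$H^N_Q(E_1,E_0)=0$.}
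Let $\sigma\notin E_0$ have stabilizer $P\neq1$, and choose $1\neq k\in C_\pi(D_\sigma)$. By Lemma~\ref{centralizer}, $C=C_\pi(k)$ is infinite cyclic. It contains $D_\sigma$, which is non-trivial. Every $1\neq c\in C$ also centralizes $D_\sigma$, so $C_\pi(c)$ is a cyclic group containing $C$. It follows that $C_\pi(c)=C$.

Consequently $P$ projects isomorphically onto $C$. If $g$ is a vertex of $\sigma$, then
$$\Omega^P=\{g'\in\Omega: g_i^{-1}g_i'\in C\text{ for all }i\}.$$
The fixed complex $E^P$ is the infinite join of copies of $\Omega^P$, so it is contractible. A simplex $\tau$ of $E^P$ has $D_\tau\leq C$. If $D_\tau\neq1$, then $S(D_\tau)=S(C)=S(D_\sigma)$, so $\tau\notin E_0$, and the stabilizer of $\tau$ is exactly $P$. If $D_\tau=1$, then $\tau\in E_0$ and all its vertices are copies of one element of $\Omega^P$. Thus $E^P\cap E_0$ is a disjoint union of infinite simplices indexed by $\Omega^P$, and the sets $E^P-E_0$ partition $E_1-E_0$. By excision,
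$$H^*_Q(E_1,E_0)\cong\prod_{P}H^*_{N_Q(P)}(E^P,E^P\cap E_0),$$
where $P$ runs over representatives of the conjugacy classes of these stabilizers.

The centralizer of $P$ in $Q$ is $\prod_ig_iCg_i^{-1}\cong\Z^s$, and it has index at most two in the normalizer $N_Q(P)$. The stabilizer in $N_Q(P)$ of a point of $\Omega^P$ contains $P\cong\Z$ with index at most two. All these groups are torsion-free. So the equivariant cohomology of $E^P$ vanishes above degree $s$, and that of $E^P\cap E_0$ vanishes above degree one. The relative groups therefore vanish above degree $\max\{s,2\}=s$. Since $N=sd>s$, Step~2 follows.

\smallskip
By the two steps, $\alpha$ vanishes in $H^N_Q(E_1)$, so it lifts to $H^N_Q(E,E_1)$. Its image in $H^N_Q(J)$ then comes from $H^N_Q(J,J\cap E_1)$. This group is zero, because $Q$ acts freely on the simplices outside $E_1$ and $\dim J<N$. This contradicts (\ref{nonzero}).
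\end{proof}

\begin{teo}\label{main}
Let $n,s\geq2$ and $(G,n)\neq(Y,2)$. Then $\TC_s(\C^nG)=s\cdot\cat(\C^nG)$ under any one of the following conditions:
\begin{enumerate}
\item $\cat(\C^nG)=\min\{n,m\}$;
\item $s\geq n$;
\item $(s-1)n\geq s(2\mu-1)$.
\end{enumerate}
In particular, the equality holds whenever $\max\{n,s\}\geq 4\mu-2$, and whenever $\max\{n,s\}\geq8\beta-10$.
\end{teo}
\begin{proof}
By Remark~\ref{free}, we can assume $\ell\geq2$. Lemma~\ref{field} provides a local system $M$ of vector spaces with $H^\ell(X;M)\neq0$. We use the action of $\mathcal S_n$ on $X$ to relabel classes together with their coefficients.

\smallskip
1. Here $\ell=\dim X$, so some non-zero class $\alpha_1\in H^\ell(X;M)$ is represented by a cochain supported on one cube. Let $\T_1=\{(p_j,h_j):j\in\Z/\ell\}$ be the set of types of that cube. The center of the cube lies in $L(\T_1)$, so $\alpha_1$ vanishes off $L(\T_1)$. Permuting the particles $p_j$ cyclically gives a class $\alpha_2$ with the same property for $\T_2=\{(p_{j+1},h_j):j\in\Z/\ell\}$. For $i>2$, take $\alpha_i=\alpha_1$ and $\T_i=\varnothing$.

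The sets $\T_1$ and $\T_2$ are disjoint. Their union is connected, since $(p_{j+1},h_j)$ conflicts with both $(p_j,h_j)$ and $(p_{j+1},h_{j+1})$. It is dominating, since it involves every particle or every essential vertex. Proposition~\ref{criterion} applies.

\smallskip
2. Let $L$ be the union of the pairwise disjoint closed sets $L_h=L(\{(1,h)\})$. Its complement deformation retracts onto the subcomplex $X'$ of cubes in which particle $1$ does not move. This subcomplex is locally convex, so its components are aspherical and $\pi_1$-injective.

Suppose that a component of $X'$ has cohomological dimension $\ell$, and let $H_1\leq\pi$ be its fundamental group. Relabelling gives isomorphic subgroups $H_1,\ldots,H_n$ such that the supports of the elements of $H_i$ do not involve particle $i$. An element conjugate into all of them has empty support, so it is trivial. Taking $H_i=H_1$ for $n<i\leq s$, Theorem~\ref{FO} and Lemma~\ref{field} give $\TC_s(X)\geq s\ell$.

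Otherwise $H^\ell(X-L;M)=0$, so the map
$$\bigoplus_hH^\ell(X,X-L_h;M)\cong H^\ell(X,X-L;M)\longrightarrow H^\ell(X;M)$$
is onto. For some $h$, there is then a non-zero class $\alpha_1$ that vanishes off $L_h$. Relabelling gives classes $\alpha_i$ with the same property for $\T_i=\{(i,h)\}$, $1\leq i\leq n$. For $i>n$, take $\alpha_i=\alpha_1$ and $\T_i=\varnothing$. The types $(i,h)$ share a vertex and involve every particle, so they form a connected dominating set. Proposition~\ref{criterion} applies again.

\smallskip
3. By the previous case, we can assume $n\geq3$. If $G$ has no leaf, then $\mu=m$ and the hypothesis forces $n\geq2m$. So Proposition~\ref{core} is available whether or not $G$ has a leaf. The system it provides satisfies the hypothesis of Proposition~\ref{shift}, which gives $\TC_s(X)\geq s\ell$.

\smallskip
Finally, $n\geq4\mu-2$ implies condition 3, while $n<4\mu-2\leq s$ implies condition 2. The last assertion follows because either $\mu=0$ or $4\mu-2\leq8\beta-10$.
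\end{proof}

\begin{coro}\label{sharp}
Let $m\geq2$. If the edges of $G$ can be covered by three forests, then $\TC_s(\C^nG)=sm$ if and only if $n\geq2m$. Otherwise $\TC_s(\C^nG)=sm$ for all $n\geq2m-1$.
\end{coro}
\begin{proof}
By Theorem~\ref{main}.1 and the bound $\TC_s\leq s\cdot\cat$, the equality $\TC_s(\C^nG)=sm$ is equivalent to $\cat(\C^nG)=m$. Now use (\ref{tori}) and Theorem~\ref{forests}.
\end{proof}

\begin{remark}\label{open}
Any further failure of (\ref{maximal}) would need a graph outside the class of Theorem~\ref{catformula}, together with
$$2\leq s<n<\min\{2m,\,4\mu-2\}\qquad\text{and}\qquad\nu_n(G)<\cat(\C^nG)<\min\{n,m\}.$$
We do not know whether such a failure occurs.
\end{remark}

\end{document}
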